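\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\bX}{\overline{X}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\cyc}{\langle\gamma\rangle}
\newcommand{\DIFF}{\mathit{DIFF}}
\newcommand{\TOP}{\mathit{TOP}}
\newcommand{\Nil}{\mathit{Nil}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}

\begin{document}

\title{Upper Half-Space Coordinates and the Space of Negatively Curved Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farrell and Ontaneda that the space of negatively curved metrics on a closed manifold of dimension at least $10$, if non-empty, is highly non-connected. The proof uses an explicit map from this space to the homeomorphism group of a solid torus.
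\end{abstract}

\section*{Section 0. Introduction.}

Throughout, $M$ is a closed connected smooth $n$-manifold, $\DIFF(M)$ is its diffeomorphism group, and $\cM=\mathcal{MET}^{sec<0}(M)$ is the set of Riemannian metrics on $M$ with negative sectional curvature. Both carry the $C^\infty$ topology. A metric $g\in\cM$ determines the orbit map
\[
\Lambda_g:\DIFF(M)\to\cM,\qquad \Lambda_g(\varphi)=\varphi_*g .
\]
We write $(\Z_p)^\infty$ for the direct sum of countably infinitely many copies of $\Z/p\Z$.

Whether $\cM$ must be path connected is Question 7.1 in the list of Burns and Katok \cite{BK}. Farrell and Ontaneda \cite{FO} showed that in high dimensions it never is. Their method was later adapted to nonpositive curvature \cite{FO2} and to manifolds of finite volume \cite{Bu}. Our purpose is to give a simpler proof of their result, which is the following.

\begin{stmt}{Main Theorem}
For every $g\in\cM$:
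\begin{enumerate}
\item[i.] $\pi_0(\Lambda_g)$ is not constant if $n\ge 10$;
\item[ii.] $\pi_1(\Lambda_g)$ is not zero if $n\ge 12$;
\item[iii.] $\pi_k(\Lambda_g)$ is not zero if $k=2p-4$ for a prime $p$ and $1<k\le\frac{n-8}{3}$.
\end{enumerate}
\end{stmt}

\begin{stmt}{Addendum to the Main Theorem}
Put $(k,p)=(0,2)$ in case (i) and $(k,p)=(1,2)$ in case (ii). In all three cases $\pi_k\DIFF(M)$ has a subgroup $(\Z_p)^\infty$ on which $\pi_k(\Lambda_g)$ is injective.
\end{stmt}

\noindent (Case (ii) was first stated for $n\ge14$. The bound $12$ is recorded in \cite{FO2}.)

\medskip
We derive both statements from a geometric theorem and a topological one. Let $I=[-1,1]$, $\bS^1=\R/\Z$ and $T=\bS^1\times I^{n-1}$. Let $\DIFF(T,\p)$ be the group of diffeomorphisms of $T$ that are the identity near $\p T$, with the $C^\infty$ topology. Let $\TOP(T,\p)$ be the group of homeomorphisms that are the identity on $\p T$, with the compact-open topology, and let $\iota:\DIFF(T,\p)\to\TOP(T,\p)$ be the inclusion. Given a smooth embedding $j:T\to M$, extension by the identity defines a continuous homomorphism $\Phi:\DIFF(T,\p)\to\DIFF(M)$.

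\begin{stmt}{Theorem 1}
Let $n\ge3$ and $g\in\cM$. There are a smooth embedding $j:T\to M$ and a continuous map $F:\cM\to\TOP(T,\p)$, with $F(g)=1_T$, such that the composite
\[
\DIFF(T,\p)\xrightarrow{\ \Phi\ }\DIFF(M)\xrightarrow{\ \Lambda_g\ }\cM\xrightarrow{\ F\ }\TOP(T,\p)
\]
is homotopic to $\iota$ through base point preserving maps.
\end{stmt}

\begin{stmt}{Theorem 2}
Let $p$ be a prime and $k=2p-4$, or let $(k,p)=(1,2)$. If $n\ge\max\{2k+10,\,3k+8\}$, then $\pi_k\DIFF(T,\p)$ has a subgroup $(\Z_p)^\infty$ on which $\pi_k(\iota)$ is injective.
\end{stmt}

The hypothesis on $n$ in Theorem 2 reads $n\ge10$ for $k=0$, $n\ge12$ for $k=1$, and $n\ge3k+8$ for $k\ge2$. By Theorem 1, $\pi_k(\Lambda_g\Phi)$ is injective on the subgroup given by Theorem 2. So the image of that subgroup under the homomorphism $\pi_k(\Phi)$ is as required in the Addendum, and the Main Theorem follows.

Theorem 1 involves no stable range, so it can also be combined with other results on $\iota$. For $n\ge4$, Budney and Gabai \cite[Sections 3 and 4]{BG} construct infinitely many classes in $\pi_{n-4}\DIFF(T,\p)$ whose images under $\pi_{n-4}(\iota)$ are linearly independent. This gives the following consequence, which we have not seen stated elsewhere.

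\begin{stmt}{Corollary}
Let $g\in\cM$. If $n=4$, then $\cM$ has infinitely many path components. If $n\ge5$, then $\pi_{n-4}(\cM,g)$ contains a free abelian group of infinite rank.
\end{stmt}

Several ideas are taken from \cite{FO}: using diffeomorphisms supported near a loop, passing to the compactified cyclic cover, and removing the other lifts of the loop by an Alexander trick. Our proof of Theorem 2 is a condensed form of the argument in \cite[Section 4]{FO}, and it rests on the same results from algebraic $K$-theory.

The simplification lies in Theorem 1, which replaces Sections 1--3 of \cite{FO}. There one starts with a disc of metrics, makes it smooth, and moves the closed geodesics of all these metrics to a common position. One then compares normal exponential maps outside a thin tube. This needs the smooth dependence of closed geodesics on the metric, a parametrized Whitney embedding theorem, isotopy extension and uniform transversality estimates, and it applies in degrees $k<n-5$. None of these steps occurs here, because $F$ is given on all of $\cM$ by one formula.

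Budney and Gabai \cite[Section 5]{BG}, and Niu \cite{Ni} for variable curvature in dimension four, use the compactified cyclic cover to turn homeomorphisms of $M$ homotopic to the identity into elements of $\TOP(T,\p)$. Section 3 below is close to their arguments. The new point is that this construction extends from diffeomorphisms to metrics. Comparing two metrics by labelling geodesics with their endpoints is an idea of Gromov \cite{Gr}, used for families by Farrell and Gogolev \cite{FG}. We apply it only to the geodesics that end at one point. A Busemann function then parametrizes them, and Gromov's averaging step is not needed.

Section 1 collects classical facts and two lemmas, and Section 2 constructs $F$. Theorems 1 and 2 are proved in Sections 3 and 4.

Here is the idea behind $F$. Let $X$ be the universal cover of $M$, let $\gamma\neq1$ be a deck transformation, and let $\xi\in\p X$ be its attracting fixed point. In the upper half-space model of hyperbolic space, with $\xi$ at infinity, a point is described by its height and by the lower end of the vertical geodesic through it. Both coordinates make sense for any $h\in\cM$, the height being the exponential of a Busemann function. We scale the Busemann function so that $\gamma$ doubles heights. The coordinates take values in $(\p X\setminus\{\xi\})\times[0,\infty)$, and neither this space nor the action of $\gamma$ on it depends on $h$. Hence the change of coordinates from $g$ to $h$ commutes with $\gamma$ and is the identity at infinity. It descends to the compactification of $X/\cyc$, which is a solid torus, and this is $F(h)$.

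\section*{Section 1. Preliminaries.}

Assume $n\ge3$ and fix $g\in\cM$. Let $X$ be the universal cover of $M$ and $\Gamma$ the group of deck transformations. A metric on $M$ and its lift to $X$ have the same name. Distances and geodesics refer to $g$ unless another metric is named. Let $\bX=X\cup\p X$ be the visual compactification, a closed $n$-disc. We use the following classical facts; see \cite{EO} and \cite[Chapters II.6, II.8, III.H]{BH}.

\begin{enumerate}
\item[1.] Distinct points $x,y\in\bX$ are joined by a unique geodesic $[x,y]$. It depends continuously on $(x,y)$, uniformly on compact subsets of $X$. If a sequence in $X$ converges to $\eta\in\p X$, then every sequence at bounded distance from it converges to $\eta$.

\item[2.] For $\xi\in\p X$, the unit vector field on $X$ pointing to $\xi$ is the gradient of a $C^1$ function, namely the negative of a Busemann function.

\item[3.] Let $L$ be a geodesic line. Every point of $\bX$ outside the closure of $L$ lies on, or is the endpoint of, exactly one ray leaving $L$ orthogonally. (The foot of the ray minimizes on $L$ the distance from the point, or its Busemann function. It is unique because no triangle has two right angles.)

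\item[4.] Each $\beta\neq1$ in $\Gamma$ has exactly two fixed points $\beta^\pm$ in $\bX$, both in $\p X$. As $m\to\infty$, $\beta^m\to\beta^+$ uniformly on compact subsets of $\bX\setminus\{\beta^-\}$. The element $\beta$ translates its \emph{axis} $[\beta^-,\beta^+]$ towards $\beta^+$. The stabilizer of the axis in $\Gamma$ is infinite cyclic, and $\beta$ is called \emph{primitive} if it generates this stabilizer. A subgroup of finite index in $\Gamma$ has dense orbits in $\p X$.

\item[5.] (Morse Lemma.) For $h\in\cM$ the identity $(X,g)\to(X,h)$ is bi-Lipschitz, so it extends to a homeomorphism of visual compactifications. Thus $\bX$ does not depend on the metric, and facts 1--4 hold for every $h$. If $h$ ranges over a compact subset of $\cM$, the bi-Lipschitz constants are bounded. Hence there is one constant $K$ such that every $h$-geodesic segment or ray is within Hausdorff distance $K$ of the $g$-geodesic with the same endpoints.

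\item[6.] A continuous bijection of $n$-manifolds that maps boundary onto boundary is a homeomorphism. (Apply invariance of domain to the doubles.)
\end{enumerate}

For $h\in\cM$ and $0\ne v\in TX$, let $c^h_v:[0,\infty]\to\bX$ be the $h$-geodesic ray with initial velocity $v$, together with its endpoint.

\begin{stmt}{Lemma 1.1}
The point $c^h_v(t)\in\bX$ depends continuously on $(h,v,t)$.
\end{stmt}

\begin{proof}
Let $(h_i,v_i,t_i)\to(h,v,t)$, and write $c_i=c^{h_i}_{v_i}$ and $c=c^h_v$. For $t<\infty$ the claim is the continuous dependence of solutions of a differential equation on the data. Let $t=\infty$. Since $\bX$ is compact, we may assume that $y_i=c_i(t_i)$ converges to a point $y$, necessarily in $\p X$, and we must show $y=c(\infty)$. Fix $R<\infty$. By fact 5, for large $i$ the point $c_i(R)$ is within $K$ of $[c_i(0),y_i]$, where $K$ depends on neither $i$ nor $R$. By fact 1, $c(R)$ is within $K$ of $[c(0),y]$. As this holds for all $R$, we get $c(\infty)=y$.
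\end{proof}

The next lemma is trivial when $M$ is orientable. In general it follows from the Chebotarev theorem for closed geodesics \cite{PP}, but a direct proof is short.

\begin{stmt}{Lemma 1.2}
Some primitive element of $\Gamma$ preserves the orientation of $X$.
\end{stmt}

\begin{proof}
Suppose not, and let $\Gamma^+$ be the orientation preserving subgroup. Every element of $\Gamma$ is a power of a primitive one, so every element of $\Gamma^+$ is a square in $\Gamma$. By fact 4 we can choose $\alpha\ne1$ and $\beta$ in $\Gamma^+$ with $\beta\alpha^+\notin\{\alpha^+,\alpha^-\}$. Write $\alpha^{2m}\beta=\delta_m^2$ for $m\ge1$.

For large $m$, the map $\alpha^{2m}\beta$ sends a given small closed disc about $\alpha^+$ in $\p X$ into itself. Its inverse does the same for a disc about $\beta^{-1}\alpha^-$. By Brouwer's theorem the two fixed points of $\delta_m$ converge to these two distinct points. So the axes of the $\delta_m$ stay at bounded distance from a chosen point $x\in X$. By convexity of the distance, both $\delta_mx$ and $\alpha^mx$ stay at bounded distance from the midpoint of $[x,\delta_m^2x]=[x,\alpha^{2m}\beta x]$.

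Hence $\alpha^{-m}\delta_m$ takes only finitely many values, and it takes the same value $\mu$ for some $m\neq m'$. Then
\[
\beta=\alpha^{-m}\mu\,\alpha^m\mu=\alpha^{-m'}\mu\,\alpha^{m'}\mu .
\]
So $\mu$ commutes with $\alpha^{m-m'}$ and therefore fixes $\alpha^+$. But then $\beta$ fixes $\alpha^+$, a contradiction.
\end{proof}

Fix from now on a primitive, orientation preserving $\gamma\in\Gamma$. Let $L$ be its axis and $Q=X/\cyc$. Compactify each fibre of the normal bundle of $L$ radially. By fact 3, Lemma 1.1 and fact 6, the normal exponential map of $g$ is a $\gamma$-equivariant homeomorphism from the resulting disc bundle onto $\bX\setminus\{\gamma^\pm\}$. The normal bundle of the circle $L/\cyc$ is orientable, hence trivial. We can therefore identify
\[
(\bX\setminus\{\gamma^\pm\})/\cyc\;=\;T .
\]
Here $Q$ is the interior of $T$ and $L/\cyc=\bS^1\times\{0\}$, and we choose the identification to be a diffeomorphism near this circle.

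\section*{Section 2. Upper half-space coordinates of a negatively curved metric.}

Put $\xi=\gamma^+$ and choose any point $o\in X$. For $h\in\cM$ and $x\in X$, let $v_h(x)$ be the $h$-unit vector at $x$ whose $h$-geodesic ends at $\xi$. Let
\[
\eta_h(x)=c^h_{-v_h(x)}(\infty)\in\p X\setminus\{\xi\}
\]
be the other end of this geodesic. By fact 2 there is a unique function $b_h:X\to\R$ with $h$-gradient $v_h$ and $b_h(o)=0$. Since $\gamma$ preserves $h$ and $\xi$, it preserves $v_h$. So $b_h\circ\gamma-b_h$ is a constant $\ell_h=b_h(\gamma o)$. Evaluating on the $h$-axis of $\gamma$ shows that $\ell_h>0$.

Let $U=(\p X\setminus\{\xi\})\times[0,\infty)$, and let $\gamma$ act on $U$ by $\gamma(\eta,t)=(\gamma\eta,2t)$. Define
\[
u_h:\bX\setminus\{\xi\}\to U,\qquad
u_h(x)=\begin{cases}\bigl(\eta_h(x),\,2^{\,b_h(x)/\ell_h}\bigr)& \text{if } x\in X,\\[2pt] (x,0)&\text{if } x\in\p X.\end{cases}
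\]

\begin{stmt}{Lemma 2.1}
The point $u_h(x)$ depends continuously on $(h,x)$, and each $u_h$ is a $\gamma$-equivariant homeomorphism.
\end{stmt}

\begin{proof}
Let $(h_i,x_i)\to(h,x)$, and suppose first that $x\in X$. The vectors $v_{h_i}(x_i)$ are bounded. By Lemma 1.1, any limit point $w$ of them is an $h$-unit vector at $x$ with $c^h_w(\infty)=\xi$, so $w=v_h(x)$. Thus $v_h(x)$ is continuous on $\cM\times X$. So is $\eta_h(x)$, by Lemma 1.1 again. So is $b_h(x)$, which is the integral of the form $h(v_h,\cdot)$ along $[o,x]$. In particular $\ell_h$ is continuous, and $u_{h_i}(x_i)\to u_h(x)$.

Now suppose $x\in\p X\setminus\{\xi\}$. On $\p X$ the map $u_h$ does not depend on $h$, so we may assume that all $x_i\in X$. The geodesics $[x_i,\xi]$ converge to $[x,\xi]$. Hence, by fact 5, the $h_i$-ray from $x_i$ to $\xi$ contains a point $y_i$ of a fixed compact subset of $X$. It suffices to treat subsequences along which $y_i$ converges, say to $y$. We have
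\[
x_i=c^{h_i}_{-v_{h_i}(y_i)}(t_i)\quad\text{with } t_i\to\infty ,
\]
so $x=\eta_h(y)$ by Lemma 1.1. The first case now gives
\[
\eta_{h_i}(x_i)=\eta_{h_i}(y_i)\to x,\qquad b_{h_i}(x_i)=b_{h_i}(y_i)-t_i\to-\infty .
\]
Therefore $u_{h_i}(x_i)\to(x,0)$, and continuity is proved.

The $h$-geodesic lines ending at $\xi$ partition $X$. Exactly one starts at each point of $\p X\setminus\{\xi\}$, and $b_h$ is an arc length parameter on each of them. So $u_h$ is a bijection, and it is a homeomorphism by fact 6. It is equivariant because $\eta_h(\gamma x)=\gamma\eta_h(x)$ and $b_h(\gamma x)=b_h(x)+\ell_h$.
\end{proof}

The homeomorphism $u_h^{-1}u_g$ of $\bX\setminus\{\xi\}$ commutes with $\gamma$ and fixes every boundary point, in particular $\gamma^-$. We define
\[
F(h)\in\TOP(T,\p)\quad\text{to be the homeomorphism of $T$ induced by } u_h^{-1}u_g .
\]
Clearly $F(g)=1_T$. By Lemma 2.1, $u_g^{-1}u_h(x)$ is continuous in $(h,x)$, so $h\mapsto F(h)^{-1}$ is continuous. Since $T$ is compact, $\TOP(T,\p)$ is a topological group. Hence $F$ is continuous.

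\begin{stmt}{Lemma 2.2}
Suppose that $\varphi\in\DIFF(M)$ has a lift $\tilde\varphi:X\to X$ that commutes with $\Gamma$ and fixes $o$. Then $F(\varphi_*g)$ is induced on $Q$ by $\tilde\varphi$.
\end{stmt}

\begin{proof}
Put $h=\varphi_*g$, so that $\tilde\varphi:(X,g)\to(X,h)$ is an isometry. It commutes with a cocompact group, so it moves points a bounded distance and extends by the identity to $\p X$. Hence it carries $v_g$ to $v_h$, and $\eta_h\tilde\varphi=\eta_g$. It fixes $o$ and $\gamma o$, so $b_h\tilde\varphi=b_g$ and $\ell_h=\ell_g$. Thus $u_h\tilde\varphi=u_g$.
\end{proof}

\section*{Section 3. Proof of Theorem 1.}

We first choose $j$. Let $q:Q\to M$ be the covering map. Since $n\ge3$, a $C^1$-small perturbation makes the closed geodesic $q|_{\bS^1\times\{0\}}$ embedded. The lift to $Q$ of the perturbed curve is the graph of a small smooth map $\sigma:\bS^1\to\R^{n-1}$. The local diffeomorphism $q$ is injective on this graph, hence on a neighbourhood of it. So for small $\epsilon>0$ the map
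\[
e:T\to Q\subset T,\qquad e(z,y)=(z,\sigma(z)+\epsilon y),
\]
gives a smooth embedding $j=qe:T\to M$. In the definition of $F$ we take $o$ to lie over a point of $M\setminus j(T)$.

Let $\tT=\R\times I^{n-1}\subset\R^n$, and let $\tj:\tT\to X$ be a lift of $e$. This is an embedding, and it carries the integer translations of $\tT$ to the action of $\cyc$. Its derivative is bounded and $\tT$ is convex, so it is $\lambda$-Lipschitz for some $\lambda$. The preimage of $j(T)$ in $X$ is the disjoint, locally finite union of the closed tubes $\beta\tj(\tT)$, one for each coset $\beta\cyc$.

The group $\cyc$ permutes freely the cosets other than $\cyc$. Indeed, if $\beta^{-1}\gamma^m\beta\in\cyc$ with $m\ne0$, then $\beta$ preserves $L$, and so $\beta\in\cyc$ because $\gamma$ is primitive. We can therefore choose a set $B$ of representatives of these cosets with $\gamma B=B$.

Next we shrink away the non-central lifts of a diffeomorphism, using Kister's form of the Alexander trick \cite{Ki}. Let $\theta\in\DIFF(T,\p)$. Since $\p\tT$ is connected, $\theta$ has a lift $\tth$ to $\tT$ that is the identity on $\p\tT$. This lift commutes with integer translations. Hence $C(\theta)=\sup_w|\tth(w)-w|$ is finite and depends continuously on $\theta$. Extend $\tth$ by the identity to $\R^n$, and set
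\[
\tth_s(w)=s\,\tth(w/s)\quad(0<s\le1),\qquad \tth_0(w)=w .
\]
As $s\tT\subset\tT$, each $\tth_s$ restricts to a homeomorphism of $\tT$ that is the identity on $\p\tT$. Also $|\tth_s(w)-w|\le s\,C(\theta)$. In particular $\tth_s(w)$ is continuous in $(s,\theta,w)$, including at $s=0$.

Define a bijection of $\bX$ by
\[
\widetilde H_s(\theta)=
\begin{cases}
\tj\,\tth\,\tj^{-1}&\text{on } \tj(\tT),\\
(\beta\tj)\,\tth_s\,(\beta\tj)^{-1}&\text{on } \beta\tj(\tT),\ \beta\in B,\\
\text{the identity}&\text{elsewhere.}
\end{cases}
\]
It commutes with $\gamma$, because $\tth$ commutes with integer translations and $\gamma B=B$. The point $\widetilde H_s(\theta)(x)$ is continuous in $(s,\theta,x)$. At points $x\in X$ this holds because the tubes form a locally finite family. At points $x\in\p X$ it follows from fact 1: each $\beta$ is an isometry, so no point of $X$ is moved further than $\lambda\,C(\theta)$. Thus $\widetilde H_s(\theta)$ induces a continuous bijection $H_s(\theta)$ of the compact space $T$, and we obtain a homotopy
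\[
H_s:\DIFF(T,\p)\to\TOP(T,\p),\qquad H_s(1_T)=1_T .
\]
It remains to identify its two ends.

\begin{stmt}{Claim 1}
$H_1=F\Lambda_g\Phi$.
\end{stmt}

\begin{proof}
On $X$ the map $\widetilde H_1(\theta)$ is a lift of $\Phi(\theta)$. It fixes the orbit $\Gamma o$ pointwise, so it commutes with $\Gamma$. Now apply Lemma 2.2.
\end{proof}

\begin{stmt}{Claim 2}
$H_0$ is homotopic to $\iota$ through base point preserving maps.
\end{stmt}

\begin{proof}
The map $H_0(\theta)$ is $e\theta e^{-1}$ on $e(T)$ and the identity elsewhere. For $0\le t\le1$ the formula
\[
e_t(z,y)=\bigl(z,\,(1-t)(\sigma(z)+\epsilon y)+ty\bigr)
\]
defines an embedding of $T$ in itself, with $e_0=e$ and $e_1=1_T$. The required homotopy sends $\theta$ to $e_t\theta e_t^{-1}$, extended by the identity.
\end{proof}

Theorem 1 follows from the two claims.

\section*{Section 4. Proof of Theorem 2.}

Write $T=N\times I$ with $N=\bS^1\times I^{n-2}$. Let $P(N)$ be the group of topological pseudo-isotopies, that is, of homeomorphisms of $N\times I$ that are the identity on $(N\times\{-1\})\cup(\p N\times I)$. It contains $\TOP(T,\p)$. Let $P^{diff}(N)$ be the group of diffeomorphisms $f$ of $N\times I$ that are the identity near this set and have the form $f_1\times1_I$ near $N\times\{1\}$. (These collar conditions do not affect homotopy groups.) The stable spaces, obtained by crossing $N$ repeatedly with $I$, are $\cP(N)$ and $\cP^{diff}(N)$.

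Let $r(x,t)=(x,-t)$. The usual involution of $P^{diff}(N)$ is $\bar f=(f_1^{-1}\times1_I)\,rfr$. Identify each of the halves $N\times[-1,0]$ and $N\times[0,1]$ with $N\times I$ by the increasing affine map. The \emph{double} $\Delta f$ is $f$ on the lower half and $rfr$ on the upper half. This defines a continuous homomorphism
\[
\Delta:P^{diff}(N)\to\DIFF(T,\p)\subset P^{diff}(N).
\]

\begin{stmt}{Lemma 4.1}
As a self-map of $P^{diff}(N)$, $\Delta$ induces $x\mapsto x+\bar x$ on $\pi_k$.
\end{stmt}

\begin{proof}
We have $\Delta f=f'f''$. Here $f'$ is $f$ on the lower half and $f_1\times1_I$ on the upper half, while $f''$ is the identity on the lower half and $\bar f$ on the upper half. Stretching the lower half over $N\times I$ deforms $f'$ to $f$. Stretching the upper half deforms $f''$ to $\bar f$. Finally, the product in a topological group induces the group operation of $\pi_k$.
\end{proof}

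Let $A(-)$ be Waldhausen's algebraic $K$-theory of spaces, and let $y\mapsto\bar y$ be the canonical involution on its homotopy groups. We quote five results, with $k$, $p$ and $n$ as in Theorem 2.

\begin{enumerate}
\item[(a)] (Igusa \cite{Ig}.) Stabilization $\pi_kP^{diff}(N)\to\pi_k\cP^{diff}(N)$ is an isomorphism if $\dim N\ge\max\{2k+9,\,3k+7\}$. Since $\dim N=n-1$, this is our hypothesis.

\item[(b)] (Waldhausen, see \cite{WJR}; Vogell \cite{Vo}, see also \cite[Section 5]{Mu}.) There is an epimorphism
\[
\zeta:\pi_{k+2}A(\bS^1)=\pi_{k+2}A(N)\to\pi_k\cP^{diff}(N)
\]
whose kernel is the finitely generated stable homotopy group $\pi^s_{k+2}(\bS^1_+)$. Because $N$ is parallelizable, $\zeta$ respects the involutions up to a fixed sign: if $x$ stabilizes to $\zeta(y)$, then $\bar x$ stabilizes to $\pm\zeta(\bar y)$.

\item[(c)] (H\"uttemann, Klein, Vogell, Waldhausen and Williams \cite{HKVWW}.) There is a splitting
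\[
\pi_{k+2}A(\bS^1)=\pi_{k+2}A(*)\oplus\pi_{k+1}A(*)\oplus\Nil^+\oplus\Nil^- ,
\]
and the involution interchanges $\Nil^+$ and $\Nil^-$.

\item[(d)] The group $\Nil^+\oplus\Nil^-\cong\pi_{k+2}\mathrm{Wh}^{\mathrm{Top}}(\bS^1)$ contains $(\Z_p)^\infty$. For odd $p$ this is due to Grunewald, Klein and Macko \cite[Theorem 1.2]{GKM}, and it is restated in this form in the introduction of \cite{He}. For $p=2$ and $k=0,1$ it is contained in Hesselholt's \cite[Theorem 1]{He}, which extends work of Igusa.

\item[(e)] (Burghelea and Lashof \cite{BL}, Hatcher \cite{Ha}; Dwyer \cite{Dw}.) The homotopy groups of the homotopy fibre of $\cP^{diff}(N)\to\cP(N)$ are the values on $N$ of a homology theory. Its coefficient groups $\pi_i\cP^{diff}(*)$ are finitely generated.
\end{enumerate}

Since $N\simeq\bS^1$, it follows from (e) that the forgetful map $\kappa:\pi_k\cP^{diff}(N)\to\pi_k\cP(N)$ has finitely generated kernel. By (b), so does $\kappa\zeta$. By (c) and (d), $\Nil^+$ has a subgroup $V\cong(\Z_p)^\infty$. Use (a) to regard $\zeta$ as a map to $\pi_kP^{diff}(N)$, and consider the composite
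\[
V\xrightarrow{\ \zeta\ }\pi_kP^{diff}(N)\xrightarrow{\pi_k(\Delta)}\pi_k\DIFF(T,\p)\xrightarrow{\pi_k(\iota)}\pi_k\TOP(T,\p)\longrightarrow\pi_k\cP(N).
\]
All four arrows are homomorphisms, also when $k=0$. By Lemma 4.1 and (b), the composite is $y\mapsto\kappa\zeta(y\pm\bar y)$. The map $y\mapsto y\pm\bar y$ is injective on $V$, because $y\in\Nil^+$ and $\bar y\in\Nil^-$. So the kernel of the composite is finitely generated, that is, it is a finite-dimensional subspace of the $\Z_p$-vector space $V$.

Let $V'$ be a complementary subspace. Then $V'\cong(\Z_p)^\infty$ and the composite is injective on $V'$. The image of $V'$ in $\pi_k\DIFF(T,\p)$ is therefore a subgroup $(\Z_p)^\infty$ on which $\pi_k(\iota)$ is injective. This completes the proof of Theorem 2, and with it the proof of the Main Theorem and its Addendum.

\medskip
\noindent{\bf Remark.} Let $k\ge1$, and suppose that the map in (a) is only known to be onto. The image of $\pi_k\DIFF(T,\p)$ in $\pi_k\cP(N)$ still contains $\kappa\zeta(y\pm\bar y)$ for all $y\in V$. By Theorem 1, the image of $\pi_k(\Lambda_g)$ is then still not finitely generated. So improvements of the range that come from surjective stability, as in \cite[Remark 1]{FO}, apply to this proof as well.

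\end{document}
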